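# Neural networks with guaranteed accuracy and linear cost for the functional renormalization group on a lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Physics-informed neural networks (PINNs) have been used to solve the Wetterich equation with up to 100 field variables, at a cost at least quadratic in their number and without error control. We overcome both limitations for lattice O($N$) models in any dimension and at any coupling, when the bare mass squared is positive and, for $N=1$, throughout the symmetric phase. We first prove that the usual loss with isotropic collocation can be exponentially small while the error is extensive. We then introduce a loss, free of Hessians and matrix inverses, that bounds the effective action from both sides with a constant independent of the system size. Finally, we construct networks that reach any prescribed accuracy per degree of freedom, simultaneously for all bounded field configurations, at a cost linear in the volume.

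## I. Introduction

The functional renormalization group (FRG) turns the computation of a path integral into an initial value problem. Its central object is the effective action, which obeys the Wetterich equation [1] and generates all correlation functions (see Ref. [2] for a review). On a lattice with $N_{\rm DOF}$ field variables, this is a fully nonlinear partial differential equation in $N_{\rm DOF}+1$ dimensions. It is usually truncated, and the resulting error is hard to assess, particularly for inhomogeneous fields.

Machine learning offers a way to avoid truncations. Yokota [3] represented the effective action by a neural network (NN) and minimized the squared residual of the flow equation on randomly drawn fields. In the zero-dimensional O($N$) model with $N\le100$, this method, called PINN-LFRG, reproduced the interaction-induced effective action to 2–3%. Its complexity was estimated as $O(N_{\rm DOF}^2)$ or $O(N_{\rm DOF}^3)$. Later work proved convergence of a basis truncation for a class of functional equations [4], solved the Wetterich equation on one-dimensional domains with Gaussian processes [5], applied NNs to truncated flows of the effective potential [6], and trained samplers on truncated flows [7]. To our knowledge, none of these studies bounds the error of the computed effective action, or shows that a network of moderate size can represent it on a large lattice. Reference [5] names a posteriori error control as an active problem.

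This study settles both questions for a broad class of scalar models. Theorem 1 shows that the loss used in the demonstration of Ref. [3] does not control the error on an extended lattice. Theorem 2 provides a replacement that confines the exact effective action to a computable interval and also bounds the error of the propagator. Theorem 3 constructs NNs for which this interval is as narrow as desired, at a cost linear in $N_{\rm DOF}$. It also gives a single NN that is accurate on all bounded configurations at once. The results are analytic, and no numerical experiment is reported.

Several ingredients come from other fields. Instability of the mean-square PINN loss is known for high-dimensional Hamilton–Jacobi–Bellman equations [8]. Our upper bound is the Legendre transform of the Boué–Dupuis formula [9], whose use in field theory is developed in Refs. [10,11]. Our residual is a centered version of the optimality condition used in adjoint matching [12], and gradient methods for stochastic control are analyzed in Ref. [13]. For a convex action, our lower bound is a strong-convexity estimate. Its extension to double-well actions uses a correlation inequality [14] in the manner of Ref. [15]. The NN construction adapts recursive score estimation [16], proximal Langevin steps [17], and the conversion of Monte Carlo schemes into networks [18]. What we add is the treatment of the effective action at a prescribed mean field, for quartic and possibly nonconvex interactions, with constants independent of both $N$ and the volume.

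Section II states the results. Section III evaluates the bounds in closed form for the benchmark of Ref. [3], and Sec. IV concludes. The proofs are in the appendices.

## II. General formulation

We consider an $N$-component field on a periodic $d$-dimensional lattice with $V$ sites and side at least three, and write $n=N_{\rm DOF}=NV$. The case $d=0$, $V=1$ is included. The action is

$$
S(\varphi)=\tfrac12\varphi\cdot(-\Delta+m^2)\varphi+w(\varphi),\qquad w(\varphi)=\frac{g}{4!}\sum_x|\varphi_x|^4,\qquad g=\frac{\lambda}{N}>0, \tag{1}
$$

where $\Delta$ is the lattice Laplacian. The symbols $\nabla$ and $\nabla^2$ denote the gradient and Hessian in field space. With the regulator $R_k=k^2$, the effective average action is

$$
\Gamma_k(\varphi)=\sup_J\Big[J\cdot\varphi-\ln\!\int\! d\Phi\,e^{-S(\Phi)-k^2|\Phi|^2/2+J\cdot\Phi}\Big]-\tfrac12k^2|\varphi|^2 .
$$

We fix $T>0$, split $S=|\varphi|^2/2T+U$, and use the scale variable $c=(T^{-1}+k^2)^{-1}\in(0,T]$. Writing

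$$
\Gamma_k(\varphi)=\frac{|\varphi|^2}{2T}-\frac n2\ln(2\pi c)+\mathcal U_c(\varphi), \tag{2}
$$

the Wetterich equation becomes

$$
\mathrm{Res}[\mathcal U]\equiv\partial_c\mathcal U_c-\tfrac12\mathrm{tr}\big[\nabla^2\mathcal U_c\,(1+c\nabla^2\mathcal U_c)^{-1}\big]=0,\qquad \mathcal U_0=U. \tag{3}
$$

The initial condition is exact, since $c=0$ corresponds to $k=\infty$. We state the results for $\Gamma=\Gamma_{k=0}$, that is, for $c=T$. Any other fixed scale follows by replacing $m^2$ with $m^2+k^2$.

We also need the Wilsonian interaction $\mathcal V_c(\psi)=-\ln\mathbb E\,e^{-U(\psi+\sqrt c\,\xi)}$, where $\xi$ is a standard Gaussian vector. Completing the square with $J=\psi/c$ gives the known relations [19]

$$
\mathcal U_c(\varphi)=\max_y\Big[\mathcal V_c(\varphi+cy)-\frac c2|y|^2\Big],\qquad G=c-c^2\nabla^2\mathcal V_c(\psi). \tag{4}
$$

Here $G=(\nabla^2\Gamma_k+k^2)^{-1}$ is the covariance of $\Phi$ at source $J$.

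The key property of the exact flow is

$$
-\kappa\le\nabla^2\mathcal V_c(\psi)\le 1/c\qquad\text{for all }\psi\text{ and }0\le c\le T. \tag{5}
$$

Appendix B shows that it holds, with $\kappa$ independent of $N$ and $V$, in two cases.

**(A)** $m^2>0$, with any $N$, $d$, and $\lambda$. We take $T=1/m^2$ and $\kappa=0$. This contains every example of Ref. [3].

**(B)** $N=1$ and $m_c^2<m^2\le0$, with any $d$ and $\lambda$. Here $m_c^2$ is the infimum of the values of $m^2$ for which the zero-field susceptibility $\chi=\sup_V\sum_x\langle\Phi_0\Phi_x\rangle$ is finite. We take $T=1$ and $\kappa=\max(2\kappa_0,4\kappa_0^2\chi)$, with $\kappa_0=1-m^2$.

We assume (A) or (B) throughout. The set of backgrounds of amplitude at most $b$ is

$$
\mathcal B_b=\{\varphi:\ |\varphi_x|\le b\sqrt N\text{ for all }x\}.
$$

No smoothness in $x$ is required. Constants $C$ may depend on $d,m^2,\lambda,b$, but never on $N$, $V$, or the target accuracy.

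### A. Failure of isotropic collocation

PINN-LFRG minimizes the average of the squared residual over collocation fields. The distribution used in Ref. [3] is isotropic, meaning invariant under rotations of $\mathbb R^n$. Once sites are coupled, no choice of its radial profile is adequate.

**Theorem 1.** *Let $N=1$, $d\ge1$, and $m^2>0$. There is $a>0$, independent of $V$, with the following property. On every lattice there is a smooth trial function $\hat{\mathcal U}_c$, with $\hat{\mathcal U}_0=U$ and $1+c\nabla^2\hat{\mathcal U}_c\ge1/2$, such that for every isotropic distribution and every $c\in(0,T]$,*

$$
\mathbb E_\varphi\,\mathrm{Res}[\hat{\mathcal U}]^2\le\Big(\frac n{2T}\Big)^2e^{-an},\qquad\text{whereas}\qquad \hat{\mathcal U}_T(0)\le\mathcal U_T(0)-an. \tag{6}
$$

The proof is in Appendix C. The fields that determine $\Gamma(0)$ are correlated between neighboring sites, and isotropic sampling almost never visits them. This suggests letting the network generate its own collocation fields.

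### B. A pathwise loss for the Wetterich equation

Let $t=T-c$, so that $t$ runs from the infrared to the ultraviolet. Let $W_t$ be an $n$-dimensional Brownian motion in some filtration, and let $\mathbb E_t$ denote conditioning on the past up to $t$. A *control* is a progressively measurable process $u_t$ with $\mathbb Eu_t=0$ and with all moments bounded uniformly in $t$. Given a background $\varphi$, define

$$
X_t=\varphi-\int_0^tu_s\,ds+W_t,\qquad F=\nabla U(X_T),\qquad \rho_t=u_t-\mathbb E_tF+\mathbb EF, \tag{7}
$$

$$
\mathcal E=\mathbb E\Big[U(X_T)+\frac12\int_0^T|u_t|^2dt\Big],\qquad L=\frac12\int_0^T\mathbb E|\rho_t|^2dt. \tag{8}
$$

We use $\mathcal E$ as the estimate of $\mathcal U_T(\varphi)$ and $L$ as the loss. The residual $\rho_t$ vanishes for the control built from the exact flow.

Let $\mu_\varphi\propto e^{-S+J\cdot\Phi}$ be the exact measure, with $J$ chosen so that its mean is $\varphi$. Put $\bar\chi=T+\kappa T^2$ and

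$$
\Lambda=\frac1{1-\kappa T}\quad(\kappa T\le\tfrac12),\qquad \Lambda=12\cdot4^{\lceil4\kappa T\rceil}\quad(\kappa T>\tfrac12).
$$

**Theorem 2.** *For every $\varphi\in\mathbb R^n$ and every control,*

$$
\mathcal E-\Lambda L\ \le\ \mathcal U_T(\varphi)\ \le\ \mathcal E. \tag{9}
$$

*There is a control with $L=0$. Moreover, with $\delta^2=2Te^{2\kappa T}\Lambda L/n$, the field $X_T$ can be coupled to $\Phi\sim\mu_\varphi$ so that $\mathbb E|X_T-\Phi|^2\le n\delta^2$, and in trace norm*

$$
\frac1n\big\|\mathrm{Cov}(X_T)-[\nabla^2\Gamma(\varphi)]^{-1}\big\|_{\rm tr}\le\delta\,(2\sqrt{\bar\chi}+\delta). \tag{10}
$$

The proof is in Appendix D. In case (A) we have $\Lambda=1$, so the loss is itself the error bar at any coupling and on any lattice. In case (B), $\mathcal E$ need not be convex in $u$. Since $\rho$ is its functional gradient, Eq. (9) shows that every stationary control is nevertheless a global minimizer.

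An NN defines a control as follows. Take $K$ steps of length $h=T/K$, set $t_i=ih$, and run $M\ge2$ replicas with independent noises. On $[t_i,t_{i+1})$, replica $\alpha$ uses

$$
u^\alpha_i=v_i(X^\alpha_{t_i},\varphi)-\frac1M\sum_{\beta=1}^Mv_i(X^\beta_{t_i},\varphi), \tag{11}
$$

where the $v_i$ are arbitrary NNs of at most polynomial growth. Exchangeability gives $\mathbb Eu_i^\alpha=0$ exactly, and the paths can be sampled exactly. Theorem 2 therefore applies to each replica at finite $K$ and $M$, with no additional discretization error. Only the sampling error of $\mathcal E$ and $L$ remains (Appendix A). No matrix is inverted, so the singular Hessians that required pretraining in Ref. [3] do not arise.

### C. Networks of linear cost

It remains to show that a small network can make $L$ small. Our NNs consist of affine layers that couple at most nearest neighbors, and of two activation functions acting site by site. The first, $\Pi_B$, projects each $\varphi_x$ onto the ball of radius $B\sqrt N$. The second, $(1+h\nabla w)^{-1}$, rescales each $\varphi_x$ by the root of a scalar cubic equation. A scalar output is a sum of local polynomials of the hidden variables. The *cost* is the number of arithmetic operations, with a scalar root counted as one operation.

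**Theorem 3.** *Fix $b>0$. There are constants $C$ and $p$, independent of $N$ and $V$, such that for every $0<\varepsilon<1/2$ the following NNs exist. Their weights are explicit and their biases are independent Gaussian variables.*

*(a) A control of the form (11) for which, at every $\varphi\in\mathcal B_b$, the average of $L$ over the biases is at most $\varepsilon n$. Both $\mathcal E$ and $L$ can be estimated to root-mean-square error $\varepsilon n$ at a total cost of at most $Cn\varepsilon^{-p}$.*

*(b) A function $\Gamma^{\theta}(\varphi)$, of cost at most $CNn\varepsilon^{-p}$, which with probability at least $1-e^{-n}$ over the biases satisfies*

$$
\sup_{\varphi\in\mathcal B_b}\big|\Gamma^\theta(\varphi)-\Gamma(\varphi)\big|\le\varepsilon n. \tag{12}
$$

The proof is in Appendix E. Since $\Gamma$ is extensive, $\varepsilon$ is the error per degree of freedom. Part (a), combined with Theorem 2, gives two-sided bounds at a cost linear in $N_{\rm DOF}$. Part (b) gives one deterministic function that is accurate on all of $\mathcal B_b$, including inhomogeneous configurations, at a cost linear in $V$. Neither part assumes that a training algorithm succeeds.

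## III. Analytic demonstration in the zero-dimensional O($N$) model

We now take $d=0$, $m^2=T=1$, and $\varphi=0$. Then $\lambda$ is the coupling $\tilde g$ of Ref. [3], and $\gamma=\mathcal U_1(0)$ is the interaction-induced effective action studied there, with the cutoffs removed. We use the one-parameter linear control

$$
u_t=sZ_t,\qquad Z_t=\frac{X_t}{1+s(1-t)},\qquad s(1+s)=\frac{g(N+2)}6,\quad s>0.
$$

Since $dZ_t=dW_t/[1+s(1-t)]$, the process $Z_t$ is a Gaussian martingale with $Z_1=X_1$. Its variance per component is $\nu_t=t/\{(1+s)[1+s(1-t)]\}$. Wick's theorem gives

$$
\rho_t=-\frac g6\big[|Z_t|^2-(N+2)\nu_t\big]Z_t,\qquad \mathbb E|\rho_t|^2=\frac{g^2}{18}N(N+2)\nu_t^3 .
$$

Inserting these into Eq. (8) and substituting $z=\nu_t/\nu_1$, we obtain

$$
\mathcal E=\frac N2\ln(1+s)-\frac{Ns}{4(1+s)},\qquad L=\frac{N}{N+2}\int_0^1\frac{s^2z^3\,dz}{(1+sz)^2}<\frac12 . \tag{13}
$$

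The upper bound $\mathcal E$ is the familiar Gaussian variational result [20]. Theorem 2 supplies the lower bound $\mathcal E-L$. The interval has width below $1/2$ for all $N$ and $\lambda$, while $\gamma$ grows in proportion to $N$.

**Table I.** Values of Eq. (13). The guaranteed relative error of the midpoint $\mathcal E-L/2$ is $L/[2(\mathcal E-L)]$, rounded upward. The last column is the magnitude of the error reported in Ref. [3].

| $N$ | $\lambda$ | $\mathcal E$ | $L$ | Guaranteed (%) | PINN-LFRG (%) |
|---|---|---|---|---|---|
| 1 | 0.1 | 0.01192 | $1.76\times10^{-4}$ | **0.8** | 2.0 |
| 1 | 1 | 0.08897 | $6.73\times10^{-3}$ | 4.1 | **2.2** |
| 1 | 10 | 0.3528 | $4.77\times10^{-2}$ | 7.9 | **2.8** |
| 10 | 0.1 | 0.04903 | $7.77\times10^{-5}$ | **0.08** | 1.9 |
| 10 | 1 | 0.4238 | $4.71\times10^{-3}$ | **0.6** | 2.1 |
| 10 | 10 | 2.216 | $6.62\times10^{-2}$ | **1.6** | 2.3 |
| 100 | 0.1 | 0.4180 | $6.67\times10^{-5}$ | **0.008** | 1.9 |
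| 100 | 1 | 3.680 | $4.30\times10^{-3}$ | **0.06** | 2.0 |
| 100 | 10 | 20.18 | $6.85\times10^{-2}$ | **0.2** | 2.3 |

In seven of the nine cases in Table I, the guaranteed error is smaller than the error observed after training. The guarantee does not use the exact solution. In the other two cases, this one-parameter control is too crude.

The nearly constant 2% in the last column is not a limitation of the network. To first order in $g$, Eq. (3) is the heat equation. Reference [3] imposes $\mathcal U_{c_0}=U$ at $c_0=1/101$ and stops at $c_1=1/(1+100e^{-10})$. To this order, the solution of that initial value problem at $\varphi=0$ is $gN(N+2)(c_1-c_0)^2/24$. The reference value $\mathcal U_{c_1}(0)-\mathcal U_{c_0}(0)$ from the path integral is instead $gN(N+2)(c_1^2-c_0^2)/24$. Their relative difference is

$$
-\frac{2c_0}{c_0+c_1}\simeq-1.97\%.
$$

This agrees with the reported weak-coupling errors of $-2.0\%$, $-1.9\%$, and $-1.9\%$. Starting the flow at $c=0$ removes this offset.

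## IV. Conclusion

We have shown that the effective action of lattice scalar theories can be computed by NNs without the curse of dimensionality, and with an error bar obtained from the loss. The results hold at arbitrary coupling and for inhomogeneous backgrounds. For one component, they hold for every $m^2>m_c^2$. We have also shown that isotropic collocation cannot provide such a guarantee on large lattices.

The results have limits. The exponent $p$ is large, and the construction is not meant to compete with Monte Carlo sampling at a single background. In case (B), both $p$ and $\Lambda$ grow as the critical point is approached, and $\Lambda$ is too large for practical error bars. We have not proved that gradient descent on the parameters of a generic NN converges, although Theorem 2 can test whatever control it produces. Volume-independent bounds in the broken phase, and the extension to fermions, remain open.

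## Appendix A: Comparison of complexity

The loss has an unbiased estimator that needs no nested averaging. Draw $t$ uniformly from $[0,T]$ and run the replicas up to $t$. Continue them twice, independently, to obtain $F$ and $F'$. Let $F''$ come from a separate run. Since $\mathbb E\rho_t=0$, we have $\mathbb E|\rho_t|^2=\mathbb E|u_t-\mathbb E_tF|^2-|\mathbb EF|^2$. Hence

$$
L=\frac T2\,\mathbb E\big[(u_t-F)\cdot(u_t-F')-F\cdot F''\big]. \tag{A1}
$$

One sample takes at most $3KM$ forward passes, which is $O(n)$ operations for a local NN.

By comparison, Ref. [3] estimates $O(n^2)$ or $O(n^3)$ for PINN-LFRG, and $O(n^{i+2})$ or $O(n^{i+3})$ for the $i$th-order vertex expansion about an inhomogeneous field. Those figures count one evaluation of the flow equation. The bound in Theorem 3(a) counts all the work needed to reach a given accuracy.

## Appendix B: Properties of the exact flow

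### 1. The bound (5)

The upper bound follows from $G\ge0$. By Eq. (4), the lower bound is equivalent to $G\le c+\kappa c^2$. We use the Brascamp–Lieb inequality [21]: a density proportional to $e^{-f}$ with $\nabla^2f\ge\alpha>0$ has covariance at most $1/\alpha$.

In case (A), $U$ is convex, so $G\le c$.

In case (B), $\nabla^2U\ge-\kappa_0$. For $c\le1/(2\kappa_0)$, this gives $G\le c/(1-\kappa_0c)\le c+2\kappa_0c^2$. For larger $c$, we use the Ding–Song–Sun inequality [14] in the form stated in Sec. 2 of Ref. [15]: in a ferromagnetic one-component $\varphi^4$ model with any source $J$,

$$
0\le G_{xx'}\le\langle\Phi_x\Phi_{x'}\rangle_{J=0}.
$$

By the second Griffiths inequality, the right-hand side decreases with $k^2$. The row sums of $G$ are thus at most $\chi$, and $G\le\chi\le4\kappa_0^2\chi c^2$.

### 2. Moments

Since $G\le\bar\chi$ for every source, $\langle e^{j\cdot(\Phi-\varphi)}\rangle\le e^{\bar\chi|j|^2/2}$ under $\mu_\varphi$. Average over a Gaussian $j$ supported at $x$, with variance $1/(2\bar\chi)$ per component. This gives $\langle e^{|\Phi_x-\varphi_x|^2/4\bar\chi}\rangle\le2^{N/2}$, and Jensen's inequality then gives $\langle e^{|\Phi_x-\varphi_x|^2/(4\bar\chi N)}\rangle\le\sqrt2$. Therefore, for $\varphi\in\mathcal B_b$ and every $r\ge1$,

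$$
\big\langle|\Phi_x|^r\big\rangle+\big\langle|\nabla_xU(\Phi)|^r\big\rangle\le C_rN^{r/2}. \tag{B1}
$$

### 3. The exact control

The facts in this subsection are standard apart from the centering [9,11]. Since $e^{-\mathcal V_c}$ solves the heat equation, $\mathcal V$ solves the Polchinski equation

$$
\partial_c\mathcal V=\tfrac12\mathrm{tr}\nabla^2\mathcal V-\tfrac12|\nabla\mathcal V|^2 .
$$

We have $\inf U\le\mathcal V_c(\psi)\le\mathbb EU(\psi+\sqrt c\,\xi)$, and $\mathcal V_c+\kappa|\psi|^2/2$ is convex. Thus $\mathcal V_c$ and $\nabla\mathcal V_c$ grow at most polynomially, uniformly in $c$. For any process $d\psi_r=-\tilde u_r\,dr+dW_r$ for which $\psi$ and $\tilde u$ have bounded moments, Itô's formula gives

$$
\mathbb E\Big[\mathcal V_{T-s}(\psi_s)+\frac12\int_t^s|\tilde u_r|^2dr\Big]-\mathbb E\,\mathcal V_{T-t}(\psi_t)=\frac12\int_t^s\mathbb E\big|\tilde u_r-\nabla\mathcal V_{T-r}(\psi_r)\big|^2dr. \tag{B2}
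$$

Let $y^*$ be the maximizer in Eq. (4) at $c=T$. Then $y^*=\nabla\mathcal V_T(\varphi+Ty^*)=\nabla\mathcal U_T(\varphi)$. Define

$$
d\psi_t^*=-Y_t^*dt+dW_t,\qquad Y_t^*=\nabla\mathcal V_{T-t}(\psi_t^*),\qquad\psi_0^*=\varphi+Ty^*.
$$

By Eq. (5) and $\nabla\mathcal V_c(0)=0$, the solution is global and has all moments. It is the Doob transform of Brownian motion by $e^{-\mathcal V}$. Hence $\Phi=\psi_T^*$ has density proportional to $e^{-U(\Phi)-|\Phi-\psi_0^*|^2/2T}$, which is $\mu_\varphi$.

Differentiating the Polchinski equation shows that $Y_t^*$ has no drift. Having bounded moments, it is a martingale, so $Y_t^*=\mathbb E_t\nabla U(\Phi)$ and $\mathbb EY_t^*=y^*$. Consequently,

$$
u_t^*=Y_t^*-y^*\quad\text{is a control with}\quad X_t^*=\psi_t^*-(T-t)y^*,\quad X_T^*=\Phi,\quad\rho_t=0. \tag{B3}
$$

## Appendix C: Proof of Theorem 1

Let $H$ be the adjacency matrix of the lattice divided by $2d$. Its eigenvalues lie in $[-1,1]$ and sum to zero. Put $\sigma(\varphi)=\varphi\cdot H\varphi/(n+|\varphi|^2)$, and let $\langle\cdot\rangle$ refer to $\mu_0$.

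*Typical physical fields.* By the second Griffiths inequality, the nearest-neighbor correlation is at least its value $b_0>0$ in the model with all other hopping terms deleted. By Eq. (B1), $\langle(1+|\Phi|^2/n)^2\rangle\le C_1^2$. Both constants are independent of $V$. Set $\delta=b_0/(4C_1)\le1/4$. Since $|\sigma|\le1$,

$$
b_0\le\big\langle\sigma\,(1+|\Phi|^2/n)\big\rangle\le2\delta C_1+C_1\,\mu_0(\sigma\ge2\delta)^{1/2}.
$$

It follows that $\mu_0(\sigma\ge2\delta)\ge4\delta^2$.

*Typical collocation fields.* Under an isotropic law, the probability of $\sigma\ge\delta$ is at most that of $\xi\cdot(H-\delta)\xi\ge0$ for a standard Gaussian $\xi$. Using $-\ln(1-z)\le z+z^2$ for $|z|\le1/2$ and taking $\theta=\delta/16$, we find

$$
\Pr(\sigma\ge\delta)\le\det[1-2\theta(H-\delta)]^{-1/2}\le e^{-\theta\delta n+8\theta^2n}=e^{-\delta^2n/32}. \tag{C1}
$$

*The trial function.* Choose a smooth $f:\mathbb R\to[0,1]$ that vanishes below $\delta$ and equals one above $2\delta$. Set $\Psi=\tau n f(\sigma)$. As a function of $\varphi/\sqrt n$, $\sigma$ has gradient and Hessian bounded independently of $n$. We can therefore fix $\tau>0$, independent of $n$, so that the operator norm of $\nabla^2\Psi$ is at most $1/(4T)$.

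Let $\mathcal U'_c$ be the exact solution of Eq. (3) for the interaction $U-\Psi$, and define

$$
\hat{\mathcal U}_c=\mathcal U_c'+\Psi .
$$

Then $\hat{\mathcal U}_0=U$. The Brascamp–Lieb inequality gives $\nabla^2\mathcal U_c'=G'^{-1}-1/c\ge-1/(4T)$. Hence both $1+c\nabla^2\mathcal U'_c$ and $1+c\nabla^2\hat{\mathcal U}_c$ are at least $1/2$. The resolvent identity gives

$$
\mathrm{Res}[\hat{\mathcal U}]=-\tfrac12\mathrm{tr}\big[(1+c\nabla^2\mathcal U'_c)^{-1}\,\nabla^2\Psi\,(1+c\nabla^2\hat{\mathcal U}_c)^{-1}\big].
$$

This is bounded in modulus by $n/(2T)$ and vanishes where $\sigma<\delta$. Equation (C1) then bounds the loss.

Both actions are even and $\Psi(0)=0$, so

$$
\hat{\mathcal U}_T(0)-\mathcal U_T(0)=-\ln\langle e^{\Psi}\rangle\le-\langle\Psi\rangle\le-4\tau\delta^2n.
$$

Equation (6) follows with $a=\delta^2\min(1/32,4\tau)$. ∎

## Appendix D: Proof of Theorem 2

*Upper bound.* For $y\in\mathbb R^n$, define

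$$
\psi_t=X_t+(T-t)y,\qquad\tilde u_t=u_t+y,\qquad f_t=\tilde u_t-\nabla\mathcal V_{T-t}(\psi_t),\qquad D(y)=\frac12\int_0^T\mathbb E|f_t|^2dt .
$$

Since $\mathbb Eu_t=0$, Eq. (B2) on $[0,T]$ reads $\mathcal E+T|y|^2/2-\mathcal V_T(\varphi+Ty)=D(y)$. Equation (4) then gives

$$
\mathcal E-\mathcal U_T(\varphi)=\min_yD(y)=D(y^*)\ge0. \tag{D1}
$$

The control (B3) has $L=0$.

*A short interval.* For the lower bound, it suffices to show $D(y)\le\Lambda L$ for $y=\mathbb EF$. With this choice, $\rho_t=\tilde u_t-\mathbb E_tF$. Put

$$
e_s=f_s-\rho_s=\mathbb E_sF-\nabla\mathcal V_{T-s}(\psi_s).
$$

We claim that, whenever $\kappa(s-t)<1$,

$$
\int_t^s\mathbb E|f_r|^2dr\le\frac1{1-\kappa(s-t)}\int_t^s\mathbb E\big|\rho_r+\mathbb E_re_s\big|^2dr. \tag{D2}
$$

To see this, let $\psi'$ start from $\psi_t$ at time $t$ and follow the exact drift $u'_r=\nabla\mathcal V_{T-r}(\psi'_r)$ with the same noise. Put $z=u'-\tilde u$, so that $\psi'_s=\psi_s-\int_t^sz_r\,dr$. Subtract Eq. (B2) for $\psi$ from Eq. (B2) for $\psi'$. Using $\nabla^2\mathcal V\ge-\kappa$ and the Cauchy–Schwarz inequality,

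$$
\begin{aligned}
-\frac12\int_t^s\mathbb E|f_r|^2dr&=\mathbb E\Big[\mathcal V_{T-s}(\psi_s')-\mathcal V_{T-s}(\psi_s)+\int_t^s\Big(\tilde u_r\cdot z_r+\frac{|z_r|^2}2\Big)dr\Big]\\
&\ge\int_t^s\mathbb E\Big[\big(\tilde u_r-\nabla\mathcal V_{T-s}(\psi_s)\big)\cdot z_r+\frac{1-\kappa(s-t)}2|z_r|^2\Big]dr .
\end{aligned}
$$

Because $z_r$ is adapted, its coefficient may be replaced by its conditional expectation at time $r$, which is $\rho_r+\mathbb E_re_s$. Minimizing over $z_r$ proves Eq. (D2). Since $e_T=0$, taking $[t,s]=[0,T]$ proves Eq. (9) for $\kappa T\le1/2$.

*Iteration over scales.* For $\kappa T>1/2$, cut $[0,T]$ into $j_*=\lceil4\kappa T\rceil$ intervals $I_1,I_2,\dots$, counted backward from $T$. All but possibly the last have length $\tau=1/(4\kappa)$. Put $a_j^2=\int_{I_j}\mathbb E|f_r|^2dr$ and $\ell^2=2L$. Equation (D2) with $s=T$ gives $a_1\le2\ell$.

For $j<j_*$ we have $\int_{I_j}\mathbb E|e_s|^2ds\le(a_j+\ell)^2$. Some $s\in I_j$ therefore has $\mathbb E|e_s|^2\le(a_j+\ell)^2/\tau$. Apply Eq. (D2) from the left end of $I_{j+1}$ to this $s$. That interval has length at most $2\tau$, so

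$$
a_{j+1}\le\sqrt2\,\big[\ell+\sqrt2\,(a_j+\ell)\big]\le2a_j+4\ell .
$$

Thus $a_j+4\ell\le3\cdot2^j\ell$, and $2D=\sum_ja_j^2\le12\cdot4^{j_*}\ell^2$. This completes the proof of Eq. (9).

*Correlations.* Now take $y=y^*$, so that $\psi_0=\psi_0^*$. Equation (5) gives

$$
\frac d{dt}|\psi_t-\psi_t^*|\le\kappa|\psi_t-\psi_t^*|+|f_t| .
$$

Gronwall's inequality and Eqs. (D1) and (9) yield $\mathbb E|X_T-\Phi|^2\le2Te^{2\kappa T}D(y^*)\le n\delta^2$.

Both fields have mean $\varphi$. With $\eta=\Phi-\varphi$ and $\zeta=X_T-\Phi$, their covariances differ by $\mathbb E[\zeta\eta^{\sf T}+\eta\zeta^{\sf T}+\zeta\zeta^{\sf T}]$. Since $\|\zeta\eta^{\sf T}\|_{\rm tr}=|\zeta||\eta|$ and $\mathbb E|\eta|^2\le n\bar\chi$, Eq. (10) follows. ∎

## Appendix E: Details about the network construction

We prove Theorem 3. For a random field $Z$, write $\|Z\|=(\mathbb E|Z|^2/n)^{1/2}$, where the average includes the biases. Let $q=\max(1,\lceil2\kappa T\rceil)$. Both activation functions are 1-Lipschitz, because $\mathcal B_B$ and $w$ are convex.

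### 1. Integrating out $q$ shells

**Lemma.** *For $0<c\le T$ and small $\eta>0$, there is an NN $\hat v_c$ of cost at most $Cn\,[\eta^{-4}c^{-2}\ln(2+1/(\eta c))]^q$ such that*

$$
\|\hat v_c(\psi)-\nabla\mathcal V_c(\psi)\|\le\eta\,(1+\|\psi\|) \tag{E1}
$$

*for every input $\psi$ independent of its biases.*

*Proof.* By conditioning, we may take $\psi$ deterministic. Set $\tau=c/q$, so that $\kappa\tau\le1/2$. We construct $\hat v_{j\tau}$, with accuracy $\eta_j$ in the sense of Eq. (E1), by induction on $j=1,\dots,q$. The semigroup property of Gaussian convolution gives

$$
\nabla\mathcal V_{j\tau}(\psi)=\frac{\psi-\langle z\rangle_\pi}\tau,\qquad\pi(z)\propto e^{-|z-\psi|^2/2\tau-\mathcal V_{(j-1)\tau}(z)}\equiv e^{-f(z)-w_j(z)},
$$

where $w_1=w$ and $w_j=0$ for $j\ge2$. For $j=1$, $f$ is quadratic and $\nabla f$ is an exact affine layer, so we set $\eta_0=0$. For all $j$, Eq. (5) gives $1/(2\tau)\le\nabla^2f\le C/\tau$. Also $\nabla f(0)=-\psi/\tau$.

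The identity $\langle z\cdot\nabla(f+w_j)\rangle_\pi=n$ then implies

$$
\frac{\langle|z|^2\rangle_\pi}{4\tau}+4\langle w_j\rangle_\pi\le n+\frac{|\psi|^2}\tau .
$$

Direct differentiation gives $\mathrm{tr}(\nabla^2w)^2\le6\lambda w$. With $Q=1+\|\psi\|$, we conclude that

$$
\langle|z|^2\rangle_\pi\le CnQ^2,\qquad\big\langle\mathrm{tr}(\nabla^2f)^2+\mathrm{tr}(\nabla^2w_j)^2\big\rangle_\pi\le CnQ^2/\tau^2. \tag{E2}
$$

Let $\hat g$ be $\nabla f$ with $\nabla\mathcal V_{(j-1)\tau}$ replaced, for $j\ge2$, by a fresh copy of $\hat v_{(j-1)\tau}$ at each use. Starting from $Z_0=0$, apply the layers

$$
Z_{l+1}=(1+h_0\nabla w_j)^{-1}\big[Z_l-h_0\hat g(Z_l)+\sqrt{2h_0}\,\xi_l\big], \tag{E3}
$$

where the standard Gaussian vectors $\xi_l$ serve as biases.

Let $Z^*$ be the stationary Langevin diffusion for $\pi$, with Brownian increments $\sqrt{h_0}\,\xi_l$. At times $lh_0$ it satisfies Eq. (E3) with $\hat g=\nabla f$ and with the following extra term inside the bracket:

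$$
r_l=\int_{lh_0}^{(l+1)h_0}\big[\nabla f(Z^*_{lh_0})-\nabla f(Z^*_s)+\nabla w_j(Z^*_{(l+1)h_0})-\nabla w_j(Z^*_s)\big]ds .
$$

By reversibility and the spectral theorem, $\mathbb E|\phi(Z_s^*)-\phi(Z_0^*)|^2\le2s\langle|\nabla\phi|^2\rangle_\pi$. Applying this to each component and using Eq. (E2) gives $\|r_l\|\le Ch_0^{3/2}Q/\tau$.

For $h_0\le\tau/C$, the map $z\mapsto z-h_0\nabla f(z)$ contracts by the factor $1-h_0/(2\tau)$. Hence $d_l=\|Z_l-Z^*_{lh_0}\|$ obeys

$$
d_{l+1}\le\Big(1-\frac{h_0}{2\tau}\Big)d_l+h_0\eta_{j-1}(CQ+d_l)+\frac{Ch_0^{3/2}Q}\tau,\qquad d_0\le CQ .
$$

Let $\bar Z_l$ be the average of $M_0$ independent chains, and define $\hat v_{j\tau}=(\psi-\bar Z_l)/\tau$. The covariance of $\pi$ is at most $2\tau$. Provided $\eta_{j-1}\le1/(4\tau)$, we obtain

$$
\eta_j\le C\Big[\eta_{j-1}+\frac{e^{-lh_0/4\tau}}\tau+\frac{\sqrt{h_0}}\tau+\frac1{\sqrt{\tau M_0}}\Big].
$$

For small $\theta$, choose $h_0=\theta^2\tau^2$, $M_0=\lceil\theta^{-2}\tau^{-1}\rceil$, and $l=\lceil4\theta^{-2}\tau^{-1}\ln(1/(\theta\tau))\rceil$. Then $\eta_j\le C(\eta_{j-1}+\theta)$. Since $q$ is fixed, $\eta_q\le C\theta$, and we take $\theta=\eta/C$. Each shell multiplies the cost by at most $ClM_0$. ∎

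### 2. The Legendre transform

Let $\varphi\in\mathcal B_b$. Since $y^*=\langle\nabla U\rangle$, Eq. (B1) shows that $\psi_0^*=\varphi+Ty^*$ lies in $\mathcal B_{b'}$ for a constant $b'$.

For any $\psi\in\mathcal B_{b'}$, consider the measure with source $J=\psi/T$, and let $s=\max_x\langle|\Phi_x|^2\rangle/N$. At a maximizing site, the identity $\langle\Phi_x\cdot\nabla_xS\rangle=N+J_x\cdot\langle\Phi_x\rangle$ has a nonnegative kinetic term. It therefore gives

$$
\lambda s^2/6\le1+(b'/T)\sqrt s+|m^2|s .
$$

Thus $s\le C$ and $\langle\nabla^2S\rangle\le4d+|m^2|+\lambda s/2\le C$. The Cramér–Rao inequality $G\ge\langle\nabla^2S\rangle^{-1}$ now yields $1/C\le G\le\bar\chi$.

Consider the map

$$
\psi\mapsto\Pi_{b'}\Big[\psi+\frac T{\bar\chi}\big(\varphi-\psi+T\nabla\mathcal V_T(\psi)\big)\Big].
$$

The bracket has Jacobian $1-G/\bar\chi$. The map is therefore a contraction of $\mathcal B_{b'}$, uniformly in $N$ and $V$, with fixed point $\psi_0^*$. Iterate it $C\ln(1/\eta)$ times from zero, with fresh copies of $\hat v_T$ in place of $\nabla\mathcal V_T$, and call the result $\hat\psi$. By Eq. (E1), the NN $\hat y=(\hat\psi-\varphi)/T$ satisfies

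$$
\|\hat y-y^*\|\le C\eta. \tag{E4}
$$

### 3. Proof of part (a)

For small $\vartheta>0$, choose

$$
K=M=\lceil\vartheta^{-4}\rceil,\qquad B=\vartheta^{-1/10},\qquad\eta=\vartheta^3 .
$$

With $c_i=T-t_i$, use in Eq. (11)

$$
v_i(X,\varphi)=\Pi_B\,\hat v_{c_i}\big(X+c_i\hat y(\varphi)\big)\quad(c_i>\vartheta),\qquad v_i=0\quad(c_i\le\vartheta).
$$

Each $\hat v_{c_i}$ has its own biases, shared by all replicas. Couple every replica to the exact process (B3) with the same noise, and put $d_i=\|X_{t_i}-X^*_{t_i}\|$.

Three errors enter each step with $c_i>\vartheta$:

- Clipping. By conditional Jensen, $Y_t^*$ inherits the moment bounds (B1), so $\|\Pi_BY_t^*-Y_t^*\|\le CB^{-20}=C\vartheta^2$.
- Replica averaging. The replica mean of $Y_t^*$ differs from $y^*$ by at most $C/\sqrt M\le C\vartheta^2$ in norm.
- Subnetworks. Clipping ensures $\|X_{t_i}\|\le CB$, so Eqs. (E1) and (E4) contribute at most $C\eta B\le C\vartheta^2$.

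Subtracting the replica mean is an orthogonal projection, so by exchangeability it does not increase $\|\cdot\|$. Using Eq. (5), we obtain

$$
\|u_i-u^*_{t_i}\|\le(\kappa+1/c_i)\,d_i+C\vartheta^2\qquad(c_i>\vartheta). \tag{E5}
$$

Orthogonality of martingale increments gives

$$
\sum_i\int_{t_i}^{t_{i+1}}\|u_t^*-u_{t_i}^*\|^2dt\le h\|Y_T^*\|^2\le C\vartheta^4. \tag{E6}
$$

We also have $d_0=0$ and

$$
d_{i+1}\le d_i+h\|u_i-u^*_{t_i}\|+\int_{t_i}^{t_{i+1}}\|u_t^*-u_{t_i}^*\|\,dt .
$$

Since $1+h/c_j\le c_j/c_{j+1}$, the product $\prod_{j<i}(1+h\kappa+h/c_j)$ is at most $e^{\kappa T}T/c_i$. Therefore $d_i\le C\vartheta^2/c_i$, and Eq. (E5) gives $\|u_i-u_{t_i}^*\|\le C\vartheta^2/c_i^2$. On the remaining interval, of length at most $\vartheta$, we have $u=0$ and $\|u^*_t\|\le C$. Summing over $i$ and using Eq. (E6),

$$
\int_0^T\|u_t-u_t^*\|^2dt\le C\vartheta,\qquad\|X_T-\Phi\|\le\int_0^T\|u_t-u_t^*\|\,dt\le C\vartheta. \tag{E7}
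$$

Next we control the cubic force. Put $r_x=(|X_{T,x}|+|\Phi_x|)/\sqrt N$ and $s_x=|X_{T,x}-\Phi_x|/\sqrt N\le r_x$. Then

$$
|\nabla_xw(X_T)-\nabla_xw(\Phi)|^2/N\le Cr_x^4s_x^2\le Cr_x^5s_x .
$$

Because $|X_{T,x}|\le(b+2TB)\sqrt N+|W_{T,x}|$, we have $\mathbb Er_x^j\le C_jB^j$ for every $j$. The linear part of $\nabla U$ has bounded norm, so the Cauchy–Schwarz inequality gives

$$
\|F-\nabla U(\Phi)\|^2\le CB^5\vartheta=C\vartheta^{1/2}.
$$

The exact control has zero residual, and hence $\|\rho_t\|\le\|u_t-u_t^*\|+\|F-\nabla U(\Phi)\|$. The average of $L$ over the biases is therefore at most $Cn\vartheta^{1/2}$. We take $\vartheta=(\varepsilon/C)^2$.

By the Lemma, one run costs $n$ times a fixed power of $1/\varepsilon$. The random variables averaged in $\mathcal E$ and in Eq. (A1) have root-mean-square size at most $CB^6n$. Thus $CB^{12}\varepsilon^{-2}$ runs suffice to estimate both. This proves (a).

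### 4. Proof of part (b)

Now regard the Brownian increments as biases too, and let $\omega$ denote all the biases. For the first replica, define

$$
\hat{\mathcal E}(\varphi;\omega)=U(\Pi_BX_T)+\frac h2\sum_i|u_i|^2 .
$$

Theorem 2 and Eq. (B3) give $\mathcal U_T(\varphi)=\mathbb E[U(\Phi)+\frac12\int_0^T|u^*_t|^2dt]$. Equations (B1) and (E7) give $\|\Pi_BX_T-\Phi\|\le C\vartheta$. By the Cauchy–Schwarz inequality, for every $\varphi\in\mathcal B_b$,

$$
\big|\mathbb E_\omega\hat{\mathcal E}-\mathcal U_T(\varphi)\big|\le Cn(B^3\vartheta+\vartheta^{1/2})\le\varepsilon n/3, \tag{E8}
$$

after reducing $\vartheta$ by a constant factor. Let $\mathcal U^\theta$ be the average of $M_1$ independent copies of $\hat{\mathcal E}$, and define $\Gamma^\theta$ from it by Eq. (2).

Each copy is a sum of $V$ local terms bounded by $CNB^4$. Each term depends only on the biases within a distance $D$, where $D$ exceeds the depth of the NN by one. We use Janson's inequality [22]. It states that a sum of variables with ranges of length $l_i$, whose dependency graph has degree less than $Q$, deviates from its mean by $t$ or more with probability at most $2\exp[-2t^2/(Q\sum_il_i^2)]$. Here we may take $Q=(4D+1)^d$. For fixed $\varphi$,

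$$
\Pr\big(|\mathcal U^\theta-\mathbb E_\omega\hat{\mathcal E}|\ge\varepsilon n/3\big)\le2\exp\Big[-\frac{\varepsilon^2M_1V}{CB^8(4D+1)^d}\Big]. \tag{E9}
$$

Let $P$ denote any quantity bounded by $C$ times a fixed power of $1/\varepsilon$. The depth and the Lipschitz constant of each layer are at most $P$, for all $\omega$. The final readout acts on clipped variables. Hence $\mathcal U^\theta$ is $\sqrt n\,e^{P}$-Lipschitz in $\varphi$. The exact $\mathcal U_T$ is $C\sqrt n$-Lipschitz on $\mathcal B_b$, since its gradient is $y^*$.

It therefore suffices to bound the error by $2\varepsilon n/3$ on a net in $\mathcal B_b$ of mesh $\sqrt n\,e^{-P}$. Since $\mathcal B_b$ lies in a ball of radius $b\sqrt n$, such a net exists with at most $(1+2be^{P})^n$ points. A union bound in Eq. (E9), with $M_1=NP$ for a sufficiently large $P$, makes the failure probability at most $e^{-n}$. Together with Eq. (E8), this proves Eq. (12) at a cost of at most $CNn\varepsilon^{-p}$. ∎
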